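\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\title{An Alexandrov theorem for affine surface areas\\ -- \\ the centroaffine variational problem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical points of the functionals $\int\ka^a\,dV$, the $L_p$ affine surface areas, among closed convex hypersurfaces in $\R^n$ that enclose a given volume. For $n=2$ this is the variational problem of Albers and Tabachnikov. We prove in every dimension, without assuming symmetry, centering or stability, that the only critical points are ellipsoids if $a\le1$, $a\ne0$, and also if $a$ is large. This covers the whole range $p>-n$ of the sharp $L_p$ affine isoperimetric inequalities, and an interval beyond the critical exponent $p=-n$. The bound $a\le 1$ is sharp: other critical hypersurfaces exist for every $1<a<1+\frac{n}{2n+8}$, and their number tends to infinity as $a\to1$. We also determine all analytic functions $\phi$ with $\phi'>0>\phi''$ for which the critical points of $\int\phi(\ka)\,dV$ are ellipsoids.
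\end{abstract}

\section{Introduction}

The isoperimetric inequality says that spheres minimize area for a given volume. Alexandrov's theorem adds that this problem has no other embedded critical points. This paper is about the corresponding question for the isoperimetric inequalities of affine geometry.

By an \emph{ovaloid} we mean a smooth hypersurface $M\subset\R^n$, $n\ge2$, of positive Gauss curvature that bounds a convex body $K$ with the origin in its interior. Let $h$ be its support function. The \emph{cone measure} and the \emph{centroaffine curvature}
$$
dV=h\,d(\mathrm{area}),\qquad \ka=\frac{\text{Gauss curvature}}{h^{n+1}}
$$
are invariant under $SL(n,\R)$, and so are
$$
\A(M)=\int_M dV=n\operatorname{vol}K,\qquad \B_a(M)=\int_M\ka^a\,dV\quad(a\neq0).
$$
We call an ovaloid \emph{critical} if it is a critical point of $\B_a$ on a level set of $\A$. This is a nonlinear elliptic equation of fourth order with a non-compact symmetry group.

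For $a=\frac{p}{n+p}$, the number $\B_a$ is the $L_p$ affine surface area. In particular, $\B_{1/(n+1)}$ is Blaschke's affine area, and $\B_1$ is $n$ times the volume of the polar body. For $a\le 1$, that is, for $p>-n$ or $p=\infty$, the ellipsoids are the extremizers of $\B_a$ among bodies of given volume with centroid at the origin; this is due to Lutwak \cite{Lut} and to Werner and Ye \cite{WY}. For $p<-n$, the inequality of \cite{WY} is not sharp.

Albers and Tabachnikov \cite{AT} arrived at this problem, with $n=2$, from a variational problem for curves in a symplectic vector space. Allowing any rotation number, they showed that the critical curves are conics if $a\in[\frac12,1]$ or $a=\frac13$. They also found non-trivial infinitesimal deformations of the circle at $a=\frac{k^2-2}{k^2-4}$, $k\ge3$.

In higher dimensions, three cases are classical. Critical ovaloids are ellipsoids for $a=\frac1{n+1}$ (constant affine mean curvature, see \cite{Bl,LSZH}), for $a=1$ (the Blaschke--Deicke theorem \cite{De}), and for $a=\frac12$ (centroaffine minimal hypersurfaces \cite{Wa}). For $\frac1{n+1}<a<1$ the same conclusion follows quickly from Minkowski's inequality. This is implicit in Stancu's work on centroaffine flows \cite{St}, and we do not regard it as new. We know of no earlier classification of critical ovaloids in $\R^n$, $n\geq 3$, for any $a<\frac1{n+1}$ or $a>1$. A hyperbolic counterpart of the problem, for hypersurfaces in convex cones, was recently studied by Fox \cite{Fox}.

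\paragraph{Main results}

For every $n\ge2$ there is a number $A_n<\infty$ such that \emph{every critical ovaloid of $\B_a$ is an ellipsoid whenever}
$$
a\le 1\qquad\text{or}\qquad a>A_n
$$
(Theorems \ref{thm:small} and \ref{thm:large}). The ellipsoid is centered at the origin unless $a=\frac1{n+1}$. In terms of $p$, rigidity holds for all $p>-n-\eps_n$ with some $\eps_n>0$, apart from $p=0$ and $p=-n$, where the problem is void or undefined.

Between these two ranges rigidity fails. Put
\begin{equation}\label{eq:ak}
a_k=1+\frac{n}{(k-2)(k+n)},\qquad k\ge3;
\end{equation}
for $n=2$ these are the exponents of \cite{AT}. If $1<a<a_{4i}$, then there are at least $i$ linearly inequivalent critical ovaloids that are not ellipsoids (Theorem \ref{thm:examples}). Such ovaloids also bifurcate from the sphere at every $a_k$ (Proposition \ref{prop:bif}). We do not settle the remaining interval $a_4\le a\le A_n$, and our $A_n$ is not explicit.

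More generally, let $\B_\phi=\int\phi(\ka)\,dV$. By a theorem of Ludwig and Reitzner \cite{LR}, every upper semicontinuous $SL(n,\R)$-invariant valuation that vanishes on polytopes has this form, with $\phi$ concave and non-decreasing. For analytic $\phi$ with $\phi'>0>\phi''$, we show that all critical ovaloids of $\B_\phi$ are ellipsoids \emph{if and only if} the function $s\mapsto\phi(s^{n+1})$ is convex or concave (Theorem \ref{thm:iff}).

\medskip
The proof for $a\le\frac1{n+1}$ uses continuous Steiner symmetrization. The concavity behind it is due to Hug \cite{Hug} and Ye \cite{Ye}, who applied it to global extrema. The idea of using this deformation to classify critical points is taken from \cite{Br,Sa,MSY}, where other equations are treated; see also \cite{DW} for an Alexandrov theorem in the setting of the Petty projection inequality.

For $a>1$ this concavity is lost. For large $a$ we prove an affinely invariant gradient estimate, in the spirit of those used for affine Bernstein problems \cite{LXSJ}. It forces a critical ovaloid to be close to an ellipsoid, and an identity of Kazdan--Warner type then gives rigidity. Our results may be compared with those for the second order equation of self-similar Gauss curvature flows, where the exponent $p=-n$ plays the same role \cite{BCD,Ra}.

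\section{Setting up the variational problem}\label{sec:setup}

Put $m=n-1$ and parameterize $M$ by its outer unit normal $\theta\in S^m$. Let $X$ be the position vector and $\xi=\theta/h$ the conormal. For a function $f$ on the round sphere, write $Q[f]=\operatorname{Hess}f+f\,\mathrm{Id}$. Then $R=Q[h]$ is positive definite, its cofactor matrix $U$ is divergence-free, and
$$
dV=h\det R\,d\theta,\qquad \ka=\frac1{h^{n+1}\det R}.
$$
Thus $\ka\,dV=h^{-n}d\theta$ is the cone measure of the polar ovaloid $\xi(M)$. On an ellipsoid with center $c$, the function $\ka$ is proportional to $(1-\langle c,\xi\rangle)^{n+1}$, so it is constant exactly when $c=0$.

The \emph{centroaffine metric} is $g=\langle d\xi,dX\rangle=R/h$. Gradients $\nabla$, their norms, the Laplacian $\Delta$ and the Ricci tensor refer to $g$. Define
$$
Lz=\tr\big(R^{-1}Q[hz]\big)-mz .
$$
In terms of the round metric, $h\det R\cdot Lz=\operatorname{div}(h^2U\operatorname{grad}z)$. Since the Riemannian measure of $g$ is $\ka^{1/2}dV$, we obtain
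\begin{equation}\label{eq:L}
\int z_1Lz_2\,dV=-\int g(\nabla z_1,\nabla z_2)\,dV,\qquad Lz=\Delta z-\tfrac12g(\nabla\log\ka,\nabla z).
\end{equation}

\begin{lemma}\label{lm:EL}
Let $\phi:(0,\infty)\to\R$ be smooth. An ovaloid is critical for $\B_\phi$ if and only if the function
$$
E_\phi=L\big(\phi(\ka)-\ka\phi'(\ka)\big)+n\big(\phi(\ka)-2\ka\phi'(\ka)\big)
$$
is constant. Moreover, on every ovaloid and for every traceless matrix $A$, the function $z_A=\langle\xi,AX\rangle$ satisfies
\begin{equation}\label{eq:KW}
\int z_A\,dV=\int\ka z_A\,dV=\int E_\phi z_A\,dV=0,
\end{equation}
and one has
\begin{equation}\label{eq:center}
\int \ka X\,dV=0 .
\end{equation}
\end{lemma}

\proof
For a smooth family of ovaloids, put $z=\dot h/h$. The logarithmic derivatives of $dV$ and $\ka$ are $Lz+nz$ and $-(Lz+2nz)$. By \eqref{eq:L},
$$
\dot\A=n\int z\,dV,\qquad \dot\B_\phi=\int E_\phi z\,dV .
$$
This proves the first claim.

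The family $e^{tA}M$ has $z=z_A$ and preserves $\A$ and every $\B_\phi$. Since $E_\phi=-n\ka$ for $\phi(\ka)=\ka$, we get \eqref{eq:KW}. Finally, $X=\operatorname{grad}h+h\theta$, so \eqref{eq:center} is the identity $\int\operatorname{grad}f\,d\theta=m\int f\theta\,d\theta$ for $f=h^{-m}$.
\proofend

\begin{lemma}\label{lm:Ric}
Every ovaloid satisfies $\Ric\ge\big(m-1-\frac1{16}|\nabla\log\ka|^2\big)g$.
\end{lemma}

\proof
Let $\Gamma$ be the difference between the connection induced by the transversal field $X$ and the Levi-Civita connection of $g$. The associated cubic form is symmetric. The two connections preserve $dV$ and $\ka^{1/2}dV$, respectively, so $\tr\Gamma_Z=g(T,Z)$ with $T=-\frac12\nabla\log\ka$. The centroaffine Gauss equation (see \cite{LSZH,Wa}) gives, for a unit vector $Z$,
$$
\Ric(Z,Z)=m-1+|\Gamma_Z|^2-g(\Gamma_ZZ,T)\ge m-1+|\Gamma_Z|^2-|\Gamma_Z||T|\ge m-1-\tfrac14|T|^2,
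$$
as claimed.
\proofend

We shall use three known results.
\begin{itemize}
\item \emph{Minkowski's inequality} in Hilbert's form (see \cite{KM}): if $\int z\,dV=0$, then $\int|\nabla z|^2dV\ge m\int z^2dV$.
\item \emph{Brunn's theorem} (see \cite{Hug}): if the midpoints of every family of parallel chords of a convex body lie in a hyperplane, then the body is an ellipsoid.
\item \emph{Petty's theorem} (see \cite{MP} and \cite[Section 10.5]{Sch}): a convex body with the origin in its interior and with surface area measure $h^{-n-1}d\theta$ is an ellipsoid. No smoothness is assumed here.
\end{itemize}

\section{The case of $a\le1$}\label{sec:small}

In this section $\phi$ is smooth, $\phi'>0>\phi''$, and
$$
\psi(s)=\phi(s^{n+1}).
$$

Fix a direction and use orthonormal coordinates $(x,y)\in\R^m\times\R$ in which it is vertical. Over the interior $D$ of its projection, $K$ is given by $-f_1(x)\le y\le f_0(x)$, where $f_0$ and $f_1$ have negative definite Hessians. Put $f_t=(1-t)f_0+tf_1$, and let $M_t$ be the boundary of the set
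$$
\{(x,y):x\in D,\ -f_{1-t}(x)\le y\le f_t(x)\}.
$$
The vertical chords slide without changing their lengths, so the enclosed volume does not depend on $t$.

\begin{lemma}\label{lm:smooth}
For small $|t|$, the $M_t$ form a smooth family of ovaloids.
\end{lemma}

\proof
For $(x,y)\in M$, let $(x,y^*)$ be the other end of the vertical chord, with $y^*=y$ if the vertical line is tangent to $M$. Then $M_t$ is the image of $M$ under $(x,y)\mapsto(x,y-t(y+y^*))$. It suffices to show that $y^*$ is a smooth function on $M$. Where the vertical line is transverse to $M$, this is clear.

Let $\Psi$ be the square of the gauge function of $K$. It has positive definite Hessian near $M$. Near a point of tangency, consider the equation
$$
\int_0^1\Psi_y\big(x,y+r(y'-y)\big)\,dr=0 .
$$
At that point it holds with $y'=y$, and the $y'$-derivative of the left hand side is $\frac12\Psi_{yy}>0$. Hence it has a smooth solution $y'(x,y)$. The equation implies that $\Psi(x,y')=\Psi(x,y)$, and that $y'=y$ only if $\Psi_y(x,y)=0$. Therefore $y'=y^*$ on $M$.
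\proofend

\begin{proposition}\label{prop:concave}
If $\psi$ is concave, then every critical ovaloid of $\B_\phi$ is an ellipsoid. If $\psi$ is strictly concave, the ellipsoid is centered at the origin.
\end{proposition}

\proof
For $0\le t\le1$ and $x\in D$, put
$$
\ell_t=f_t-\langle x,Df_t\rangle,\qquad \delta_t=\det(-D^2f_t)^{1/(n+1)},\qquad F_t=\ell_t\,\psi(\delta_t/\ell_t).
$$
The function $\ell_t$ is affine in $t$, and it is positive because the origin is inside $K$. On the graph of $f_t$ one has $dV=\ell_t\,dx$ and $\ka=(\delta_t/\ell_t)^{n+1}$. Hence, for small $t\ge0$,
$$
\B_\phi(M_t)=\int_D(F_t+F_{1-t})\,dx .
$$

On positive definite $m\times m$ matrices, $\det^{1/(n+1)}$ is strictly concave, since $\frac1{n+1}<\frac1m$. The function $\ell\psi(\delta/\ell)$ is concave in $(\delta,\ell)$ and strictly increasing in $\delta$. So $F_t(x)$ is concave in $t$, and
$$
\B_\phi(M_t)-\B_\phi(M)\ge2t\int_D\big(2F_{1/2}-F_0-F_1\big)\,dx,
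$$
with a non-negative continuous integrand. If $M$ is critical, the left hand side is $o(t)$ by Lemma \ref{lm:smooth}. Thus the integrand vanishes, and both inequalities in
\begin{equation}\label{eq:mid}
2F_{1/2}\ge(\ell_0+\ell_1)\,\psi\Big(\frac{\delta_0+\delta_1}{\ell_0+\ell_1}\Big)\ge F_0+F_1
\end{equation}
are equalities on $D$.

Equality in the first one gives $D^2f_0=D^2f_1$. So $f_0-f_1$ is affine, and the midpoints of the vertical chords lie in a hyperplane. The direction was arbitrary, hence $M$ is an ellipsoid by Brunn's theorem.

If $\psi$ is strictly concave, equality in the second part of \eqref{eq:mid} gives $\delta_0/\ell_0=\delta_1/\ell_1$. Then $\ka$ takes the same value at both ends of every chord, so it is constant.
\proofend

\begin{proposition}\label{prop:convex}
If $\psi$ is convex, then every critical ovaloid of $\B_\phi$ is an ellipsoid. If $\psi$ is strictly convex, the ellipsoid is centered at the origin.
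\end{proposition}

\proof
With $s=\ka^{1/(n+1)}$, put
\begin{equation}\label{eq:ub}
u=\phi-\ka\phi',\qquad b=\phi-(n+1)\ka\phi'=\psi-s\psi',\qquad\text{so that}\quad E_\phi=Lu+mu+b .
\end{equation}
As functions of $\ka$, $u$ is strictly increasing and $b$ is non-increasing. Choose $\ka_0$ so that $u(\ka_0)$ is the mean value of $u$ with respect to $dV$, and let $z=u-u(\ka_0)$. Since $E_\phi$ is constant,
$$
\int\big(b-b(\ka_0)\big)z\,dV=\int\big(|\nabla z|^2-mz^2\big)\,dV\ge0 .
$$
The integrand on the left is non-positive, so $b$ is constant on $M$.

Hence either $\ka$ is constant, or $\psi$ is affine with positive slope on the interval of values of $s$. The second case cannot occur if $\psi$ is strictly convex. In both cases $M$ is critical for $\B_{1/(n+1)}$, and Proposition \ref{prop:concave} applies.
\proofend

\begin{theorem}\label{thm:small}
Let $a\le1$, $a\ne0$. Every critical ovaloid of $\B_a$ is an ellipsoid. If $a\ne\frac1{n+1}$, it is centered at the origin.
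\end{theorem}

\proof
For $a<1$, apply the two propositions to $\phi(\ka)=\ka^a/a$. For $a=1$, a critical ovaloid has constant $\ka$, so it is also critical for $\B_{1/(n+1)}$.
\proofend

Proposition \ref{prop:concave} also covers the entropy $\int\log\ka\,dV$, which is the natural substitute for $a=0$.

\section{The case of large $a$}\label{sec:large}

Let $a>1$ and $u=\ka^a$. Dilations preserve criticality for $\B_a$, so we may assume that $\int u\,d\sigma=1$, where $d\sigma=dV/\A$. By Lemma \ref{lm:EL}, the equation of critical ovaloids is then
\begin{equation}\label{eq:u}
Lu=\lambda(1-u),\qquad \lambda=2n+\frac n{a-1}.
\end{equation}

\begin{convention}
In this section $M$ is a solution of \eqref{eq:u}, and $a$ is sufficiently large in terms of $n$. The letter $C$ denotes positive constants that depend only on $n$.
\end{convention}

We have no positive lower bound for $u$, and no control of $g$. The next estimate requires neither.

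\begin{lemma}\label{lm:grad}
One has $|\nabla u|^2\le Cu$ and $|\nabla u|\le C\max|u-1|$.
\end{lemma}

\proof
Put $y=\sqrt u$, $P=|\nabla y|^2$ and $q=1-\frac1a$. Since $\log\ka=\frac2a\log y$, equations \eqref{eq:L}, \eqref{eq:u} and Lemma \ref{lm:Ric} give
$$
\Delta y=-\frac{qP}{y}+\frac\lambda2\Big(\frac1y-y\Big),\qquad \Ric(\nabla y,\nabla y)\ge(m-1)P-\frac{P^2}{4a^2u}.
$$
At a maximum point of $P$ we have $\nabla P=0$, and Bochner's formula yields
$$
0\ge\frac{(\Delta y)^2}m+g(\nabla y,\nabla\Delta y)+\Ric(\nabla y,\nabla y).
$$
After multiplication by $u$, this implies
$$
0\ge\frac1m\Big(qP+\frac\lambda2(u-1)\Big)^2+\Big(q-\frac1{4a^2}\Big)P^2-\Big(\frac\lambda2-m+1\Big)uP-\frac\lambda2P .
$$
As $a\to\infty$, the part of the right hand side that is quadratic in $(P,u)$ tends to the form
$$
\frac1m(P+nu)^2+P^2-2uP,
$$
which is at least $P^2+u^2$ for $P,u\ge0$. So for large $a$ we have $P^2+u^2\le C(P+u)$ at this point. Hence $\max P\le C$, which is the first claim.

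Let $\eps=\max|u-1|$. If $\eps\ge\frac12$, then $|\nabla u|^2\le C(1+\eps)$ proves the second claim. Otherwise $\frac12\le u\le\frac32$, and the first claim gives $\Ric\ge-Cg$. Put $\eta=u^\gamma-1$ with $\gamma=1-\frac1{2a}$. Then
$$
\Delta\eta=\gamma u^{\gamma-1}Lu=G(\eta),\qquad\text{where}\quad G(0)=0,\quad |G'|\le C .
$$
With $C'=2C+1$, Bochner's formula gives
$$
\tfrac12\Delta\big(|\nabla\eta|^2+C'\eta^2\big)\ge|\nabla\eta|^2-CC'\eta^2 .
$$
By the maximum principle, $|\nabla\eta|^2\le C'(C+1)\max\eta^2$, and the second claim follows.
\proofend

Write
\begin{equation}\label{eq:omega}
a(\ka-1)=\omega\,(u-1),\qquad \omega=\int_0^1(1-t+tu)^{\frac1a-1}dt\ \ge\ \frac1{\max(1,u)} .
\end{equation}

\begin{lemma}\label{lm:omega}
One has $\int\omega\,d\sigma\le C$ and $\int|\ka-1|\,d\sigma\le C/a$.
\end{lemma}

\proof
Multiply \eqref{eq:u} by $u^{-r}$, where $r=r(n)\in(0,1)$ is small. By Lemma \ref{lm:grad},
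$$
\lambda\int(u^{-r}-u^{1-r})\,d\sigma=r\int u^{-r-1}|\nabla u|^2d\sigma\le n\int u^{-r}d\sigma .
$$
Since $\lambda>2n$ and $\int u^{1-r}d\sigma\le1$, we get $\int u^{-r}d\sigma\le2$. Now $\omega\le1$ where $u\ge1$, and $\omega\le\frac{\log u}{u-1}\le Cu^{-r}$ where $u<1$. This proves the first claim. The second one follows from $a|\ka-1|\le\omega+u$.
\proofend

\begin{lemma}\label{lm:limit}
Let $M_j$ be solutions of \eqref{eq:u} whose exponents tend to infinity. After passing to a subsequence and applying elements of $SL(n,\R)$, one has $h_j\to1$ and $X_j\to\theta$ uniformly on $S^m$, and
$$
\det R_j\to1,\qquad U_j\to\mathrm{Id}\qquad\text{in }L^1(d\theta).
$$
\end{lemma}

\proof
First we locate the origin. Let $c$ be the centroid of $K$ and $B$ the unit ball. By John's theorem and the inclusion $K-c\subset n(c-K)$, we may assume that $c+\rho B\subset K\subset c+C\rho B$ for some $\rho>0$. As $0\in K$, we have $|X|\le C\rho$. By \eqref{eq:center} and Lemma \ref{lm:omega},
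$$
|c|=\frac n{n+1}\Big|\int X\,d\sigma\Big|=\frac n{n+1}\Big|\int(1-\ka)X\,d\sigma\Big|\le\frac{C\rho}a .
$$
Hence $\frac\rho2B\subset K\subset C\rho B$ for large $a$. The ratio of the volumes of the polar body and of $K$ is $\int\ka\,d\sigma$, which tends to 1. So $\rho$ is bounded away from 0 and $\infty$.

Thus a subsequence of the bodies $K_j$ converges to a convex body with the origin in its interior. By Lemma \ref{lm:omega},
\begin{equation}\label{eq:TV}
\int|\det R_j-h_j^{-n-1}|\,d\theta=\int\frac{|1-\ka_j|}{h_j}\,dV_j\to0 .
\end{equation}
Surface area measures are weakly continuous, so the limit is an ellipsoid by Petty's theorem. It has $\ka=1$, and we may assume that it is $B$. Then $h_j\to1$, and $\det R_j\to 1$ in $L^1$ by \eqref{eq:TV}. The $X_j$ are the gradients of the support functions on $\R^n$, and these convex functions converge to the Euclidean norm. So $X_j\to\theta$ uniformly.

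The integral $\int\tr U_j\,d\theta$ is a fixed multiple of an intrinsic volume of $K_j$, so it tends to $\int m\,d\theta$. On the other hand,
$$
\tr U_j\ge m(\det U_j)^{1/m}=m(\det R_j)^{(m-1)/m},
$$
and the right hand side tends to $m$ in $L^1$. Hence $\tr U_j\to m$ in $L^1$, while $\det U_j\to1$ in measure. By the equality case of the inequality of arithmetic and geometric means, $U_j\to\mathrm{Id}$ in measure. Since $|U_j|\le\tr U_j$, the convergence holds in $L^1$.
\proofend

\begin{theorem}\label{thm:large}
For every $n\ge2$ there is $A_n<\infty$ such that, for $a>A_n$, every critical ovaloid of $\B_a$ is an ellipsoid centered at the origin.
\end{theorem}

\proof
Otherwise there is a sequence of counterexamples as in Lemma \ref{lm:limit}. By the case $a=1$ of Theorem \ref{thm:small}, $u_j$ is not constant. Put
$$
v_j=\frac{u_j-1}{\max|u_j-1|}.
$$

Along a unit speed great circle, $g_j(\dot\theta,\dot\theta)=(\ddot h_j+h_j)/h_j$. The integral of this positive function over the circle is at most $2\pi\max h_j/\min h_j$. By the Cauchy--Schwarz inequality, an arc of spherical length $d$ has $g_j$-length at most $C\sqrt d$. Lemma \ref{lm:grad} now shows that $\sqrt{u_j}$ and $v_j$ are uniformly H\"older continuous on $S^m$. As $u_j$ takes the value 1, we get $u_j\le C$. Also, a subsequence of $v_j$ converges uniformly to a function $v$ with $\max|v|=1$.

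We have $L_jv_j=-\lambda_jv_j$. Testing this with $Y/h_j$, where $Y$ is a fixed smooth function, gives
$$
\int v_jh_j\tr\big(U_jQ[Y]\big)\,d\theta=(m-\lambda_j)\int v_jY\det R_j\,d\theta .
$$
By Lemma \ref{lm:limit} we can pass to the limit, and we find that $v$ is an eigenfunction of the round Laplacian with eigenvalue $-2n$. So $v=\langle\theta,A\theta\rangle$ for a traceless symmetric matrix $A$.

Let $z_j$ be the function $z_A$ of $M_j$. Then $z_j\to v$ uniformly. By \eqref{eq:KW}, $\int(\ka_j-1)z_j\,d\sigma_j=0$. Using \eqref{eq:omega} and $u_j\le C$, we obtain
$$
0=\int\omega_jv_jz_j\,d\sigma_j\ge\frac1C\int v_j^2\,d\sigma_j-\max|z_j-v_j|\int\omega_j\,d\sigma_j .
$$
The first term on the right has a positive limit, and the second one tends to zero by Lemma \ref{lm:omega}. This is a contradiction.
\proofend

\section{Examples of critical ovaloids that are not ellipsoids}\label{sec:examples}

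Let $a>1$ and $n=n_1+n_2$ with $n_1,n_2\ge1$. We construct solutions of \eqref{eq:u} that are invariant under $O(n_1)\times O(n_2)$. Denote by $\lambda_k=k(k+n-2)$ the eigenvalues of the round sphere. Since $\lambda_k-2n=(k-2)(k+n)$, the inequality $a<a_k$ is equivalent to $\lambda>\lambda_k$.

For $x\in[0,1]$, put $\tau=x(1-x)$ and $\zeta=nx-n_1$. Consider the system
\begin{equation}\label{eq:sys}
u'=(1-\beta)J,\qquad \tau J'=\beta\big(\zeta J+\lambda(1-u)\big),\qquad \tau w'=(2\beta-1)\zeta,
\end{equation}
where $u>0$ and $\beta=(1+u^{1/a}e^{-w})^{-1}\in(0,1)$.

\begin{lemma}\label{lm:ODE}
An analytic solution of \eqref{eq:sys} on $[0,1]$ defines an $O(n_1)\times O(n_2)$-invariant critical ovaloid with $\ka^a=u$.
\end{lemma}

\proof
The third equation gives $\beta(0)=\beta(1)=\frac12$. Define positive functions $r_1,r_2$ on $(0,1)$ by
$$
\frac{r_1'}{r_1}=\frac\beta x,\qquad \frac{r_2'}{r_2}=-\frac\beta{1-x},\qquad \Big(\frac x{r_1^2}\Big)^{n_1}\Big(\frac{1-x}{r_2^2}\Big)^{n_2}=e^w .
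$$
The last condition only fixes a constant factor, because both sides have the same logarithmic derivative. For $\theta_i\in S^{n_i-1}$, put
$$
X=(r_1\theta_1,r_2\theta_2),\qquad \xi=\Big(\frac x{r_1}\theta_1,\frac{1-x}{r_2}\theta_2\Big).
$$
The functions $r_1/\sqrt x$ and $r_2/\sqrt{1-x}$ are positive and analytic on $[0,1]$. So $X$ and $\xi$ are analytic functions of the point $(\sqrt x\,\theta_1,\sqrt{1-x}\,\theta_2)\in S^m$. One has $\langle\xi,X\rangle=1$, $\langle\xi,dX\rangle=0$, and
$$
g=\langle d\xi,dX\rangle=\frac{\beta(1-\beta)}\tau\,dx^2+x\,d\theta_1^2+(1-x)\,d\theta_2^2 .
$$
This form is comparable to the round metric, which corresponds to $\beta=\frac12$. Hence $X$ is an immersion with definite second fundamental form. Its image meets every ray from the origin once, since $r_1/r_2$ increases from 0 to $\infty$. So it is an ovaloid.

Its cone measure is $dV=r_1^{n_1}r_2^{n_2}\beta\tau^{-1}dx\,d\theta_1d\theta_2$. The cone measure $\ka\,dV$ of $\xi$ is obtained by replacing $r_1,r_2,\beta$ with $x/r_1,(1-x)/r_2,1-\beta$. Therefore $\ka=\frac{1-\beta}\beta e^w=u^{1/a}$. Finally, \eqref{eq:L} gives $Lu=\tau J'/\beta-\zeta J=\lambda(1-u)$.
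\proofend

We shall shoot from both ends of the interval and match the solutions at $x_*=n_1/n$, where $\zeta$ vanishes.

\begin{lemma}\label{lm:half}
For each $u_0\ge1$, system \eqref{eq:sys} has an analytic solution on $[0,x_*]$ with $u(0)=u_0$, depending analytically on $u_0$. It satisfies
\begin{equation}\label{eq:Noether}
\zeta J=nu-\lambda+(\lambda-n)u^{1-1/a}e^w .
\end{equation}
For large $u_0$, one has $J<0$ and $|(u-1,J)|\ge cu_0$ on $[0,x_*]$, with $c>0$ independent of $u_0$.
\end{lemma}

\proof
Let $\delta=1/u_0$. The functions $Z=(\delta u,\delta J,w+\frac1a\log\delta)$ satisfy \eqref{eq:sys} with $1-u$ replaced by $\delta-u$. This system makes sense for all $\delta\in[0,1]$. It has the form $xZ'=F(x,Z,\delta)$ with $F$ analytic, and $F$ vanishes at $x=0$, $Z=(1,\lambda(\delta-1)/n_1,0)$. At this point $\partial_ZF$ is triangular, with eigenvalues $0,-\frac{n_1}2,-\frac{n_1}2$.

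None of the eigenvalues is a positive integer. By the Briot--Bouquet theorem, there is a unique analytic solution with this initial value, and it depends analytically on $\delta$. (After rescaling $x$, this is the implicit function theorem for absolutely convergent power series.) By compactness, these solutions exist on a common interval $[0,x_0]$ for all $\delta\in[0,1]$.

Put $W=(\lambda-n)u^{1-1/a}e^w=(\lambda-n)u\beta/(1-\beta)$ and $N=\zeta J-nu+\lambda-W$. Since $(\lambda-n)(1-\frac1a)=n$, we have $W'=n\beta J+(2\beta-1)\zeta W/\tau$, and hence
$$
\tau N'=\zeta\Big(\beta\big(\zeta J+\lambda(1-u)\big)-(2\beta-1)W\Big)=\beta\zeta N .
$$
Non-zero solutions of this equation grow like $x^{-n_1/2}$ as $x\to0$. So $N=0$, which is \eqref{eq:Noether}.

As $0<\beta<1$, the functions $u,J,w$ and their derivatives stay bounded on $[x_0,x_*]$ for as long as the solution exists. It can only cease to exist if $u\to0$ at some $x_1\le x_*$. Then $\zeta J\to-\lambda$ by \eqref{eq:Noether}. Since $\zeta\le0$, this makes $J$, and hence $u'$, positive near $x_1$, which is absurd.

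The pair $(u-1,J)$ solves the homogeneous linear system formed by the first two equations of \eqref{eq:sys}, whose coefficients are bounded on $[x_0,x_*]$ independently of $u_0$. The bound $|(u-1,J)|\ge cu_0$ holds on $[0,x_0]$ by continuity at $\delta=0$, and it extends to $[x_0,x_*]$ by Gronwall's inequality. At a zero of $J$, equation \eqref{eq:Noether} would give $u<\lambda/n$, contradicting this bound for large $u_0$. As $J(0)<0$, the proof is complete.
\proofend

\begin{theorem}\label{thm:examples}
Let $i\ge1$ and $1<a<a_{4i}$. For every splitting $n=n_1+n_2$, the functional $\B_a$ has at least $i$ pairwise linearly inequivalent critical ovaloids that are invariant under $O(n_1)\times O(n_2)$ and are not ellipsoids.
\end{theorem}

\proof
For $u_0>1$, the pair $(u-1,J)$ never vanishes, since it solves a linear system. Write
$$
u-1=\varrho\cos\Theta,\qquad J=-\varrho\sin\Theta,\qquad \Theta(0)=\arctan(\lambda/n_1).
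$$
Then
\begin{equation}\label{eq:Prufer}
\Theta'=(1-\beta)\sin^2\Theta+\frac\beta\tau\big(\lambda\cos^2\Theta+\zeta\sin\Theta\cos\Theta\big),
\end{equation}
so $\Theta$ increases at every zero of $u-1$. Let $\Theta_-,\varrho_-$ be the values at $x_*$, as functions of $u_0$.

The substitution $x\mapsto1-x$, $J\mapsto-J$ interchanges $n_1$ and $n_2$. So Lemma \ref{lm:half} also gives solutions on $[x_*,1]$ with $u(1)=u_1>1$. For these we take $\Theta(1)=-\arctan(\lambda/n_2)$, and denote the values at $x_*$ by $\Theta_+,\varrho_+$.

As $u_0,u_1\to1$, we have $\varrho_\pm\to0$, and the angles tend to those of the linearized system, in which $\beta=\frac12$. This system is the eigenvalue equation of the round sphere. By \eqref{eq:Prufer} and comparison, the limit of $\Theta_--\Theta_+$ is strictly increasing in $\lambda$. For $\lambda=\lambda_{4i}$ it equals $2\pi i$, because the eigenfunction is a Jacobi polynomial of degree $2i$ in $x$, with $2i$ zeros in $(0,1)$. In our case $\lambda>\lambda_{4i}$, so the limit exceeds $2\pi i$.

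As $u_0,u_1\to\infty$, Lemma \ref{lm:half} gives $\varrho_\pm\to\infty$, with $0<\Theta_-<\pi$ and $-\pi<\Theta_+<0$.

Fix $l\in\{1,\dots,i\}$, and consider the curves
$$
u_0\mapsto(\Theta_-,\varrho_-),\qquad u_1\mapsto(\Theta_++2\pi l,\varrho_+)
$$
in the half-plane $\varrho>0$. They start on its boundary, the first one to the right of the second. They go to $\varrho=\infty$, the first one to the left of the line $\Theta=\pi$ and the second one to the right of it. So they intersect.

At an intersection, the two solutions have the same $u$ and $J$ at $x_*$, and by \eqref{eq:Noether} the same $w$. They form an analytic solution on $[0,1]$ for which $u-1$ has exactly $2l$ zeros. The ovaloid given by Lemma \ref{lm:ODE} is symmetric about the origin and has non-constant $\ka$, so it is not an ellipsoid. The number of components of the set where $\ka^a$ differs from its mean is a linear invariant, and it determines $l$.
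\proofend

\section{Deformations of ellipsoids}\label{sec:def}

It remains to show that the hypotheses on $\psi$ in Section \ref{sec:small} cannot be dropped. Call a function on $S^m$ \emph{zonal} if it depends only on the last coordinate, and let $Y_k$ be the zonal harmonic of degree $k$.

\begin{lemma}\label{lm:bif}
Let $\phi_t$ be a smooth family with $\phi_t''(1)\ne0$, and put $\Lambda(t)=2n+n\phi_t'(1)/\phi_t''(1)$. Suppose that, for some $k\notin\{0,2\}$, the function $\Lambda-\lambda_k$ changes sign at an isolated zero $t_0$. Then every neighborhood of $t_0$ contains a $t$ for which $\B_{\phi_t}$ has a critical ovaloid with non-constant $\ka$, as close to the unit sphere as we wish.
\end{lemma}

\proof
Regard $E_{\phi_t}$ as a smooth map from zonal functions $h\in C^{4,1/2}$ near 1 to zonal functions in $C^{0,1/2}$. By the proof of Lemma \ref{lm:EL}, its derivative at $h=1$ is
$$
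\phi_t''(1)\,(\Delta+\Lambda(t))(\Delta+2n).
$$
For $t$ near $t_0$, this operator is invertible on the orthogonal complement of $Y_0,Y_2,Y_k$. By the implicit function theorem, there are functions $h=1+\eps Y_k+O(\eps^2)$, depending smoothly on $(t,\eps)$, with
$$
E_{\phi_t}=c_0+c_2Y_2+\eps\,c(t,\eps)Y_k,\qquad c(t,0)=\phi_t''(1)(\Lambda(t)-\lambda_k)(2n-\lambda_k).
$$
They are smooth by elliptic regularity. By the intermediate value theorem, for every small $\eps\ne0$ there is $t$ near $t_0$ with $c(t,\eps)=0$.

Write $Y_2=\langle\theta,A\theta\rangle$ with $A$ traceless. By \eqref{eq:KW}, $c_2\int Y_2z_A\,dV=0$. As $z_A$ is close to $Y_2$, we get $c_2=0$, so the ovaloid is critical. Finally, $\ka=1+\eps(\lambda_k-2n)Y_k+O(\eps^2)$ is not constant.
\proofend

These ovaloids could still be translated ellipsoids. The next lemma restricts this possibility.

\begin{lemma}\label{lm:offcenter}
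Let $\phi$ be smooth. If an ellipsoid not centered at the origin is critical for $\B_\phi$, then on some interval $\psi(s)=\phi(s^{n+1})$ is a linear combination of $1,s,s^n,s^{n+1}$.
\end{lemma}

\proof
After a linear map and a rescaling of the argument of $\phi$, the ellipsoid is a unit sphere with $h=1+x/r$, where $x$ is the last coordinate of $\theta$ and $r>1$. Then $s=1/h$. Put $\Phi(x)=h\psi(1/h)$ and $\chi=\Phi''$. In the notation of \eqref{eq:ub},
$$
b=r\Phi',\qquad (n+1)hu=n\Phi+(x+r)\Phi',\qquad Lu+mu=\big((1-x^2)\partial_x^2-mx\partial_x+m\big)(hu).
$$
Hence $(n+1)E_\phi=G+mn(\Phi-x\Phi')+2nr\Phi'$, where
$$
G=(1-x^2)\big((x+r)\chi'+(n+2)\chi\big)-mx(x+r)\chi .
$$
So criticality means that $G'+n(2r-mx)\chi=0$.

This is a linear equation of second order for $\chi$. One solution is $\chi=(x+1/r)(x+r)^{-n-2}$, for which $G=(1-nx^2-mx/r)(x+r)^{-n-1}$. By Abel's formula, the Wronskian of two independent solutions grows like $(1-x)^{-(m+2)/2}$ as $x\to1$. So every solution that is smooth on $[-1,1]$ is a multiple of this one. Integrating twice, we see that $\Phi$ is a linear combination of $h,1,h^{1-n},h^{-n}$, as claimed.
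\proofend

\begin{proposition}\label{prop:bif}
For every $k\ge3$, each neighborhood of $a_k$ contains an exponent $a$ for which $\B_a$ has a critical ovaloid of revolution that is close to the unit sphere and is not an ellipsoid. In particular, $A_n\ge a_3=\frac{2n+3}{n+3}$.
\end{proposition}

\proof
Apply Lemma \ref{lm:bif} to $\phi_a(\ka)=\ka^a$, for which $\Lambda=2n+\frac n{a-1}$. Since $a>1$, Lemma \ref{lm:offcenter} excludes translated ellipsoids.
\proofend

\begin{theorem}\label{thm:iff}
Let $\phi:(0,\infty)\to\R$ be real analytic with $\phi'>0>\phi''$. All critical ovaloids of $\B_\phi$ are ellipsoids if and only if $\psi(s)=\phi(s^{n+1})$ is convex or concave.
\end{theorem}

\proof
Sufficiency was proved in Propositions \ref{prop:concave} and \ref{prop:convex}, for all smooth $\phi$.

Suppose that $\psi$ is neither convex nor concave. Then $\psi''$ changes sign at an isolated zero $t_0$. Put $\phi_t(\ka)=\phi(t^{n+1}\ka)$. Critical ovaloids of $\B_{\phi_t}$ are dilates of those of $\B_\phi$, and
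$$
\Lambda(t)-\lambda_1=\frac{(n+1)\phi_t''(1)+n\phi_t'(1)}{\phi_t''(1)}=\frac{t^2\psi''(t)}{(n+1)\phi_t''(1)} .
$$
By Lemma \ref{lm:bif} with $k=1$, there is a critical ovaloid of $\B_\phi$ with non-constant $\ka$. If it were an ellipsoid, then Lemma \ref{lm:offcenter} and analyticity would give
$$
\phi(\ka)=c_0+c_1\ka^{1/(n+1)}+c_2\ka^{n/(n+1)}+c_3\ka\qquad\text{for all }\ka>0 .
$$
Letting $\ka\to\infty$, we would get $c_3\ge0$ from $\phi'>0$, and $c_2\ge0$ from $\phi''<0$. Then $\psi$ would be convex, a contradiction.
\proofend

\section{Open problems}

\begin{itemize}
\item What is the least possible $A_n$? Does it stay bounded as $n\to\infty$? In which dimensions does it equal $a_3$?
\item Are there smooth critical ovaloids other than ellipsoids for every $a$ with $a_4\le a<a_3$?
\item The question of a gradient flow of $\B_a$ was raised in \cite{AT}. Theorems \ref{thm:small} and \ref{thm:large} identify the smooth stationary points of any volume preserving gradient flow. For which $a$ and $n$ does the $L^2$ gradient flow exist for all time?
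\end{itemize}

\end{document}
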